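\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[On the linearity of conical bicombings]{On the linearity of conical geodesic bicombings on subsets of an arbitrary normed space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a conical geodesic bicombing on a subset $A$ of an arbitrary real normed space joins two points by a linear segment whenever $A$ contains the metric interval between them. In particular, if $A$ contains a ball of radius $2r$, then the bicombing is linear on the concentric ball of radius $r$, and the constant $2$ is optimal. This solves a problem posed by Basso and Miesch, who reached the same conclusion for spaces whose unit ball is the closed convex hull of its extreme points. It follows that every convex body in a normed space admits exactly one consistent conical bicombing. We also prove that every convex body in an Asplund space admits exactly one convex bicombing, with no assumption of consistency.
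\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

The question of how to recognize the linear segments of a normed space from its distance function goes back to the Mazur--Ulam theorem, and it has gained new interest with the study of geodesic bicombings. A \emph{bicombing} $\sigma$ on a metric space $(M,d)$ selects, for each pair of points $x,y$, a constant speed geodesic $\sigma_{xy}:[0,1]\to M$ from $x$ to $y$. It is called \emph{conical} if
\begin{equation}\label{eq conical}
d(\sigma_{xy}(t),\sigma_{x'y'}(t))\leq (1-t)\, d(x,x')+t\, d(y,y')
\end{equation}
for all $x,y,x',y'\in M$ and $t\in[0,1]$. This weak form of non-positive curvature is shared by convex subsets of normed spaces, Busemann spaces and injective metric spaces (see \cite{Lang2013,DeLa2015}). A normed space may contain many geodesics with the same end points. Nevertheless, it follows from a theorem of S. G{\"a}hler and G. Murphy that the linear segments form its only conical bicombing (cf. \cite[Theorem 1]{GaMu1981} and \cite[Proposition 3.4]{Basso2024}). Since bicombings are transported by surjective isometries, this statement contains the Mazur--Ulam theorem.\smallskip

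For isometries the local theory is well understood. We shall call a convex set with non-empty interior a \emph{convex body}. By a theorem of P. Mankiewicz, surjective isometries between convex bodies are affine \cite{Mank1972}. M. Mori and N. Ozawa removed the hypothesis on the interior of the range when the domain lies in a Banach space whose unit ball has enough extreme points \cite[Theorem 2]{MoOz2020}. Quite recently, R. Wang, J. Luo and L. Tang have shown that no extreme points are needed for this purpose \cite{WaLuTa2026}.\smallskip

The local theory for bicombings was initiated by G. Basso and B. Miesch. Let $X$ be a normed space whose closed unit ball is the closed convex hull of its extreme points, and let $\sigma$ be a conical bicombing on a set $A\subseteq X$ containing a closed ball $B(p_0,2r)$. They proved that $\sigma_{pq}$ is a linear segment for all $p,q\in B(p_0,r)$ \cite[Theorem 1.4]{BaMi2019}. With the help of the Cartan--Hadamard theorem in \cite{Miesch2017}, they deduced that, if $X$ is also complete, every closed convex body in $X$ carries a unique consistent conical bicombing \cite[Theorem 1.5]{BaMi2019} (see Section \ref{sec:background} for the definitions).\smallskip

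Right after the statement of their Theorem 1.4, Basso and Miesch leave open whether it remains true without the hypothesis on extreme points. Their proof is an induction on the number of extreme points needed to represent the direction of $q-p$. It therefore says nothing about $c_0$, $L_1[0,1]$ or the space of compact operators on $\ell_2$, whose unit balls have no extreme points at all.\smallskip

In this paper we give a positive answer for all normed spaces, complete or not. We actually prove more: $\sigma_{pq}$ is linear as soon as $A$ contains every point lying metrically between $p$ and $q$ (see Theorem \ref{t interval} and Corollary \ref{c BM problem}). The set $A$ need not be convex, and its interior may be empty. As a consequence, every convex body in every normed space admits a unique consistent conical bicombing (cf. Theorem \ref{t consistent}). The theorems of Mankiewicz and of Wang, Luo and Tang correspond to the particular bicombings which are induced by a second linear structure (cf. Corollary \ref{c Mankiewicz}).\smallskip

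The main tool is developed in Section \ref{sec:order}. Each exposed face of the unit ball induces an order, and metric intervals are order intervals for orders of this kind. We show that a monotone mapping on such an interval which preserves norms and is dominated by a multiple of the identity must be the identity (see Proposition \ref{p order rigidity}). The closest earlier result we know of is a lemma due to K.A. Kurik, asserting that a non-expansive self-mapping $H$ of the closed unit ball of a Banach space with $\|a+H(a)\|=2$ on the unit sphere is the identity \cite[Lemma 2]{Kurik2026}. When applied to a bicombing, that lemma yields the linearity of $\sigma_{pq}$ provided that $A$ contains the whole ball $B(p,\|p-q\|)$, which leads to $3r$ in the place of $2r$. Our argument is independent of it and never leaves the metric interval. This is what produces the optimal constant in Section \ref{sec:local} (cf. Remark \ref{r sharp}).\smallskip

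Basso and Miesch also asked whether a convex body admits only one conical bicombing \cite[Question 1.6]{BaMi2019}. Basso found a counterexample in a half-plane of $\ell_\infty^2$ \cite[Example 3.6]{Basso2024}. Between the conical bicombings and the consistent conical ones lies the class of convex bicombings. In Section \ref{sec:convex} we prove that uniqueness does hold in this class for every convex body in an Asplund space (see Theorem \ref{t convex} and Corollary \ref{c convex}). We do not know whether the Asplund hypothesis can be removed from this last result.

\section{Background on bicombings and metric intervals}\label{sec:background}

All normed spaces in this note are real; complex spaces are covered by restricting scalars. Given a normed space $X$, we write $X^*$ for its dual, $B(x,r)$ for the closed ball with centre $x$ and radius $r$, and $[p,q]$ for the linear segment joining $p$ and $q$. The product $X\times X$ is always equipped with the maximum norm.\smallskip

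We follow the terminology in \cite{BaMi2019}. A \emph{bicombing} on a metric space $(M,d)$ is a family of paths $\sigma_{xy}:[0,1]\to M$ ($x,y\in M$) satisfying
$$\sigma_{xy}(0)=x,\quad \sigma_{xy}(1)=y,\quad\hbox{and}\quad d(\sigma_{xy}(s),\sigma_{xy}(t))=|s-t|\, d(x,y)$$
for all $s,t\in[0,1]$. In particular, $\sigma_{xx}$ is constant. The bicombing is said to be
\begin{enumerate}[$(a)$]
\item \emph{conical} if it satisfies \eqref{eq conical};
\item \emph{convex} if the function $t\mapsto d(\sigma_{xy}(t),\sigma_{x'y'}(t))$ is convex on $[0,1]$ for all $x,y,x',y'\in M$;
\item \emph{consistent} if $\sigma_{x'y'}(\theta)=\sigma_{xy}((1-\theta)s+\theta t)$ whenever $0\leq s\leq t\leq 1$, $\theta\in[0,1]$, $x'=\sigma_{xy}(s)$ and $y'=\sigma_{xy}(t)$.
\end{enumerate}
Every consistent conical bicombing is convex, and every convex bicombing is conical. Neither implication can be reversed (see \cite[Theorem 1.1]{BaMi2019} and \cite[Example 2.2]{DeLa2015}). We never assume any relation between $\sigma_{xy}$ and $\sigma_{yx}$.\smallskip

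Suppose that $\sigma$ is a conical bicombing on a subset $A$ of a normed space $X$. For $x,y\in A$ we set
$$e_{xy}(t)=\sigma_{xy}(t)-(1-t)x-ty\qquad (t\in[0,1]),$$
and we say that the pair $(x,y)$ is \emph{linear} if $e_{xy}=0$. It follows from \eqref{eq conical} that
\begin{equation}\label{eq deviation}
\|e_{xy}(t)-e_{x'y'}(t)\|\leq 2\,\|(x,y)-(x',y')\|.
\end{equation}
Thus the linear pairs form a relatively closed subset of $A\times A$.\smallskip

The \emph{metric interval} between two points $p,q\in X$ is the set
$$I(p,q)=\{w\in X : \|p-w\|+\|w-q\|=\|p-q\|\}.$$
It reduces to $[p,q]$ when $X$ is strictly convex, but in general it can be infinite dimensional. For $w\in I(p,q)$ we have $\|2w-p-q\|\leq \|w-p\|+\|w-q\|=\|p-q\|$, and hence
\begin{equation}\label{eq interval in ball}
I(p,q)\subseteq B\left(\frac{p+q}{2},\frac{\|p-q\|}{2}\right).
\end{equation}

For each norm-one functional $f\in X^*$ we consider the set
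$$C_f=\{h\in X : f(h)=\|h\|\}.$$
If $h,k\in C_f$, then $\|h+k\|\leq\|h\|+\|k\|=f(h+k)\leq\|h+k\|$. Therefore $C_f$ is a convex cone, namely the cone over the face of the unit ball exposed by $f$. We write $a\leq_f b$ when $b-a\in C_f$. This is a partial order compatible with sums and with multiplication by non-negative scalars. For $u\in C_f$ we put $[0,u]_f=\{y\in X: 0\leq_f y\leq_f u\}$.

\begin{lemma}\label{l interval is order interval}
Let $f\in X^*$ be a norm-one functional and let $u\in C_f$. Then $I(0,u)=[0,u]_f$.
\end{lemma}

\begin{proof}
For every $w\in X$ we have
$$\|u\|=f(w)+f(u-w)\leq\|w\|+\|u-w\|,$$
and equality holds if and only if both $w$ and $u-w$ belong to $C_f$.
\end{proof}

\section{A rigidity property of the order induced by a face}\label{sec:order}

Let $X$ be a normed space, let $f\in X^*$ be a norm-one functional, and let $u\in C_f$. We shall study the mappings $H:[0,u]_f\to X$ satisfying, for some constant $\lambda\geq 1$, the following conditions:
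\begin{enumerate}[$(H1)$]
\item $H(z)\leq_f H(y)$ whenever $0\leq_f z\leq_f y\leq_f u$;
\item $f(H(y))=f(y)$ for all $y\in[0,u]_f$;
\item $0\leq_f H(y)\leq_f\lambda y$ for all $y\in[0,u]_f$.
\end{enumerate}

Our goal is to prove that the displacement $V(y)=H(y)-y$ vanishes. In the induction of Basso and Miesch a pair of points is shortened by a multiple of an extreme point. The next lemma is our substitute for that step. It removes a definite proportion of $y$ while almost keeping the value of a prescribed functional at $V(y)$. The proof employs an averaged iteration of Krasnosel'ski\u{\i}--Mann type, in which we halve the vector at each step in order to remain in the order interval.

\begin{lemma}\label{l descent}
Suppose that $H$ satisfies $(H1)$--$(H3)$, and let $V(y)=H(y)-y$. Let $\psi\in X^*$ with $\|\psi\|\leq 1$, let $\delta>0$, and let $N$ be a natural number with $N\delta\geq 4\lambda$. Then for each $y\in[0,u]_f$ there exists $h\in[0,y]_f$ satisfying
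$$f(h)\geq 2^{-N}f(y)\quad\hbox{and}\quad \psi\big(V(y)-V(y-h)\big)\leq\delta f(h).$$
\end{lemma}

\begin{proof}
Fix $y\in[0,u]_f$. For $h\in[0,y]_f$ the element $y-h$ lies in $[0,u]_f$, so we can define $\Phi(h)=H(y)-H(y-h)$. It follows from $(H1)$--$(H3)$ that
\begin{equation}\label{eq Phi}
0\leq_f\Phi(h)\leq_f H(y)\leq_f\lambda y\quad\hbox{and}\quad f(\Phi(h))=f(h).
\end{equation}
Moreover, $\Phi(h)-h=V(y)-V(y-h)$.\smallskip

Set $\theta=\frac{1}{2\lambda}$, and define
$$h_1=\frac12\, y,\qquad h_{n+1}=\frac12\Big((1-\theta)h_n+\theta\,\Phi(h_n)\Big).$$
If $0\leq_f h_n\leq_f\frac12 y$, then \eqref{eq Phi} gives
$$0\leq_f h_{n+1}\leq_f\frac12\Big(\frac12\, y+\theta\lambda y\Big)=\frac12\, y\quad\hbox{and}\quad f(h_{n+1})=\frac12 f(h_n).$$
The sequence is therefore well defined, it lies in $[0,y]_f$, and $f(h_n)=2^{-n}f(y)$. The vectors $k_n=2^nh_n$ belong to $C_f$, so $\|k_n\|=f(k_n)=f(y)$. By construction,
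$$k_{n+1}-k_n=\theta\, 2^n\big(V(y)-V(y-h_n)\big).$$

We claim that one of $h_1,\ldots,h_N$ has the desired properties. Otherwise we would have $\psi(k_{n+1}-k_n)>\theta\,2^n\delta f(h_n)=\theta\delta f(y)$ for $n=1,\ldots,N$, and hence
$$2f(y)\geq\|k_{N+1}-k_1\|\geq\psi(k_{N+1}-k_1)>N\theta\delta f(y)\geq 2f(y),$$
which is impossible.
\end{proof}

The number $N$ in Lemma \ref{l descent} does not depend on $y$. For this reason no completeness is required in the next proposition.

\begin{proposition}\label{p order rigidity}
Suppose that $H:[0,u]_f\to X$ satisfies $(H1)$--$(H3)$. Then $H(y)=y$ for all $y\in[0,u]_f$.
\end{proposition}

\begin{proof}
Let $V$, $\psi$, $\delta$ and $N$ be as in Lemma \ref{l descent}, and fix $y_0\in[0,u]_f$. Repeated applications of that lemma produce a sequence $(y_j)$ in $[0,u]_f$ such that
$$f(y_{j+1})\leq(1-2^{-N})f(y_j)\quad\hbox{and}\quad\psi\big(V(y_j)-V(y_{j+1})\big)\leq\delta\big(f(y_j)-f(y_{j+1})\big).$$
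In particular $f(y_j)\to0$. Since $y_j$ and $H(y_j)$ belong to $C_f$, it follows from $(H2)$ that $\|V(y_j)\|\leq 2f(y_j)$. Adding the previous inequalities we get
$$\psi(V(y_0))\leq\psi(V(y_j))+\delta\big(f(y_0)-f(y_j)\big)\leq 2f(y_j)+\delta f(y_0).$$
Letting first $j\to\infty$ and then $\delta\to0$, we obtain $\psi(V(y_0))\leq0$. This holds for every $\psi$ in the unit ball of $X^*$, and thus $V(y_0)=0$.
\end{proof}

We can now give a metric characterization of the homotheties of a metric interval. The passage from non-expansive to monotone mappings in its proof is the one known for integral preserving mappings on $L_1$ from the work of M.G. Crandall and L. Tartar \cite{CrTa1980}.

\begin{proposition}\label{p homothety}
Let $p,q$ be points in a normed space $X$, and let $0<t\leq1$. Suppose that $S:I(p,q)\to X$ is a mapping with $S(p)=p$ such that
$$\|S(y)-S(z)\|\leq t\,\|y-z\|\quad\hbox{and}\quad\|S(y)-y\|\leq(1-t)\,\|y-p\|$$
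for all $y,z\in I(p,q)$. Then $S(y)=(1-t)p+ty$ for all $y\in I(p,q)$.
\end{proposition}

\begin{proof}
The case $p=q$ is trivial, so after a translation we can assume that $p=0$ and $q\neq0$. Pick a norm-one functional $f$ with $f(q)=\|q\|$. By Lemma \ref{l interval is order interval}, the domain of $S$ is $[0,q]_f$. For each $y$ in this set we have
$$f(y)=f(S(y))+f(y-S(y))\leq\|S(y)\|+\|y-S(y)\|\leq t\|y\|+(1-t)\|y\|=f(y).$$
Equality must hold at every step. Consequently,
$$0\leq_f S(y)\leq_f y\quad\hbox{and}\quad f(S(y))=t f(y).$$
If $0\leq_f z\leq_f y\leq_f q$, then
$$f\big(S(y)-S(z)\big)=t f(y-z)=t\|y-z\|\geq\|S(y)-S(z)\|,$$
which shows that $S(z)\leq_f S(y)$. The mapping $H=\frac1t S$ thus satisfies $(H1)$--$(H3)$ with $\lambda=\frac1t$, and Proposition \ref{p order rigidity} gives the conclusion.
\end{proof}

\section{Conical bicombings are locally linear}\label{sec:local}

We are ready to prove our main result.

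\begin{theorem}\label{t interval}
Let $\sigma$ be a conical bicombing on a subset $A$ of a normed space $X$. Suppose that $p,q\in A$ satisfy $I(p,q)\subseteq A$. Then
$$\sigma_{pq}(t)=(1-t)p+tq\quad\hbox{for all } t\in[0,1].$$
\end{theorem}

\begin{proof}
Fix $0<t\leq1$ and define $S(y)=\sigma_{py}(t)$ for $y\in I(p,q)$. Clearly $S(p)=p$. Since $\sigma_{py}$ is a geodesic ending at $y$, we have $\|S(y)-y\|=(1-t)\|y-p\|$, while \eqref{eq conical} gives $\|S(y)-S(z)\|\leq t\|y-z\|$. Proposition \ref{p homothety} implies that $S(q)=(1-t)p+tq$.
\end{proof}

The solution to the problem of Basso and Miesch follows.

\begin{corollary}\label{c BM problem}
Let $\sigma$ be a conical bicombing on a subset $A$ of an arbitrary normed space. If $B(p_0,2r)\subseteq A$, then $\sigma_{pq}(t)=(1-t)p+tq$ for all $p,q\in B(p_0,r)$ and all $t\in[0,1]$.
\end{corollary}

\begin{proof}
For $p,q\in B(p_0,r)$ we have $\frac{p+q}2\in B(p_0,r)$ and $\frac{\|p-q\|}{2}\leq r$. It follows from \eqref{eq interval in ball} that $I(p,q)\subseteq B(p_0,2r)\subseteq A$, so Theorem \ref{t interval} applies.
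\end{proof}

\begin{remark}\label{r sharp}
The constant $2$ in Corollary \ref{c BM problem} cannot be lowered. To see this we use the half-plane $A=\{(x_1,x_2)\in\ell_\infty^2: x_2\geq0\}$, on which Basso discovered a non-linear conical bicombing \cite[Example 3.6]{Basso2024}. For $p,q\in A$ and $t\in[0,1]$ set
$$\sigma_{pq}(t)=\Big((1-t)p_1+tq_1,\ \max\big\{(1-t)p_2+tq_2,\ \min\{t,1-t\}\,|p_1-q_1|\big\}\Big).$$
This is a $\|p-q\|$-Lipschitz path in $A$ from $p$ to $q$, and hence a constant speed geodesic. When $(p,q)$ is replaced with $(p',q')$, the first coordinate and each of the two entries of the maximum change by at most $(1-t)\|p-p'\|+t\|q-q'\|$. Therefore $\sigma$ is a conical bicombing. Given $1\leq c<2$, take $p_0=(0,c)$, $p=(-1,c-1)$ and $q=(1,c-1)$. Then $B(p_0,c)\subseteq A$ and $p,q\in B(p_0,1)$, but
$$\sigma_{pq}\left(\tfrac12\right)=(0,1)\neq(0,c-1)=\tfrac12(p+q).$$
\end{remark}

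Theorem \ref{t interval} also applies to sets with empty interior. The next consequence should be compared with G. Schechtman's example of a closed convex subset of $L_1[0,1]$ with a non-affine isometry, which carries two different consistent conical bicombings (see \cite[Example 4.4]{BaMi2019}).

\begin{corollary}\label{c L1}
The positive cone of a real space $L_1(\mu)$ admits exactly one conical bicombing. The same is true of every set of the form $\{w\in L_1(\mu): a\leq w\leq b\}$, where $a\leq b$.
\end{corollary}

\begin{proof}
Equality in the triangle inequality of $L_1(\mu)$ forces equality almost everywhere, and thus $I(p,q)=\{w: \min\{p,q\}\leq w\leq\max\{p,q\}\}$. Each of the convex sets in the statement therefore contains the metric interval between any two of its points, and Theorem \ref{t interval} applies.
\end{proof}

Remark \ref{r sharp} shows that local linearity does not propagate along a general conical bicombing. It does propagate along a consistent one. The following theorem extends \cite[Theorem 1.5]{BaMi2019} by removing the hypothesis on extreme points, the completeness of the space and the closedness of the set.

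\begin{theorem}\label{t consistent}
Every convex body $C$ in a normed space admits exactly one consistent conical bicombing, namely the one given by linear segments.
\end{theorem}

\begin{proof}
The linear segments clearly form such a bicombing. Let $\sigma$ be any consistent conical bicombing on $C$, and let $\Omega$ denote the interior of $C$.\smallskip

We first claim that a pair $(x,y)$ is linear whenever $\sigma_{xy}([0,1])\subseteq\Omega$. Indeed, given $t_0\in[0,1]$, choose $r>0$ with $B(\sigma_{xy}(t_0),2r)\subseteq C$, and a closed interval $J$, which is a neighbourhood of $t_0$ in $[0,1]$, with $\sigma_{xy}(J)\subseteq B(\sigma_{xy}(t_0),r)$. By consistency and Corollary \ref{c BM problem}, the path $\sigma_{xy}$ is affine on $J$. A locally affine path is affine, and the claim follows.\smallskip

Now take $p,q\in\Omega$ and set $q_s=(1-s)p+sq$. The set $E$ of all $s\in[0,1]$ for which $(p,q_s)$ is linear contains $0$, and it is closed by \eqref{eq deviation}. Since $[p,q]$ is a compact subset of $\Omega$, there exists $\rho>0$ such that $[p,q]+B(0,\rho)\subseteq\Omega$. If $s\in E$ and $s'\in[0,1]$ satisfy $|s-s'|\,\|p-q\|\leq\rho$, then \eqref{eq conical} shows that $\sigma_{pq_{s'}}$ takes values in $[p,q]+B(0,\rho)$, and the claim gives $s'\in E$. Hence $E=[0,1]$, and $(p,q)$ is linear.\smallskip

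Finally, $\Omega$ is dense in $C$, so every pair in $C\times C$ is linear by \eqref{eq deviation}.
\end{proof}

We obtain a version of Mankiewicz's theorem in which the range is not assumed to have any linear structure.

\begin{corollary}\label{c Mankiewicz}
Let $C$ be a convex body in a normed space, and let $\tau$ be a consistent conical bicombing on a metric space $M$. Then every surjective isometry $\Delta:C\to M$ satisfies
$$\Delta\big((1-t)p+tq\big)=\tau_{\Delta(p)\Delta(q)}(t)\quad\hbox{for all } p,q\in C,\ t\in[0,1].$$
\end{corollary}

\begin{proof}
Apply Theorem \ref{t consistent} to the bicombing $\sigma_{pq}=\Delta^{-1}\circ\tau_{\Delta(p)\Delta(q)}$.
\end{proof}

When $M$ is a convex subset of a normed space and $\tau$ consists of its linear segments, Corollary \ref{c Mankiewicz} says that $\Delta$ is affine. This particular case is the main result in \cite{WaLuTa2026}.

\section{More on convex bicombings}\label{sec:convex}

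Our last goal is to replace consistency with convexity. D. Descombes and U. Lang proved that a metric space of finite combinatorial dimension has at most one convex bicombing \cite{DeLa2015}, a result which covers subsets of finite dimensional spaces with a polyhedral norm. We shall deal with convex bodies in \emph{Asplund spaces}, that is, Banach spaces whose separable subspaces have separable duals.\smallskip

We begin by comparing a geodesic of the bicombing with two linear ones which cross it. This step is valid in every normed space.

\begin{lemma}\label{l crossing}
Let $\sigma$ be a convex bicombing on a subset $A$ of a normed space $X$. Let $x,y\in A$, $u\in X$, $0\leq a<b\leq1$, and write $e=e_{xy}$. Suppose that, for $s=a$ and for $s=b$, the pair
\begin{equation}\label{eq crossing pair}
z_s=\big(x+e(s)+su,\ y+e(s)-(1-s)u\big)
\end{equation}
belongs to $A\times A$ and is linear. Given $0<\theta<1$, set
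$$k=e\big((1-\theta)a+\theta b\big)-(1-\theta)e(a)-\theta e(b),\qquad w=(b-a)u+e(b)-e(a).$$
Then $\|w\|\leq\|w+\alpha k\|$ for every real number $\alpha$.
\end{lemma}

\begin{proof}
We can assume that $w\neq0$. Put $c(t)=e(t)+tu$, so that $w=c(b)-c(a)$. For $s\in\{a,b\}$, the geodesic associated with the pair $z_s$ is
$$t\mapsto(1-t)x+ty+e(s)+(s-t)u.$$
Subtracting it from $\sigma_{xy}(t)$ we obtain $c(t)-c(s)$. The function $t\mapsto\|c(t)-c(s)\|$ is therefore convex, and it vanishes at $s$. At the point $t=(1-\theta)a+\theta b$ we get
$$\|\theta w+k\|=\|c(t)-c(a)\|\leq\theta\|w\|$$
and
$$\|(1-\theta)w-k\|=\|c(b)-c(t)\|\leq(1-\theta)\|w\|.$$
Let $\varphi$ be a norm-one functional with $\varphi(w)=\|w\|$. The first inequality gives $\varphi(k)\leq0$, and the second gives $\varphi(k)\geq0$. Hence $\|w+\alpha k\|\geq\varphi(w+\alpha k)=\|w\|$.
\end{proof}

We shall apply this lemma near a suitable boundary point of the set of non-linear pairs. Let $N$ be a closed subset of a Banach space $Z$. A functional $\zeta\in Z^*$ is a \emph{Fr{\'e}chet normal} to $N$ at $\bar z\in N$ if for every $\eta>0$ the inequality $\zeta(z-\bar z)\leq\eta\|z-\bar z\|$ holds for all $z\in N$ sufficiently close to $\bar z$. We need the following two known results.\smallskip

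\begin{enumerate}[$(V1)$]
\item (Ekeland's variational principle \cite{Ekeland1974}) Let $G:N\to\mathbb{R}$ be continuous and bounded below, let $z\in N$ and let $\kappa>0$. Then there exists $z_0\in N$ with $G(z_0)\leq G(z)$ such that $G+\kappa\|\cdot-z_0\|$ attains its minimum over $N$ at $z_0$.
\item (Fabian's fuzzy sum rule, see \cite{Fabian1989} or \cite[Theorem 2.33]{Mord2006}) Suppose that $Z$ is Asplund and that a convex Lipschitz function $F:Z\to\mathbb{R}$ attains its minimum over $N$ at $z_0$. Then for each $\varepsilon>0$ there exist points $z_1\in B(z_0,\varepsilon)$ and $\bar z\in N\cap B(z_0,\varepsilon)$, a subgradient $\xi$ of $F$ at $z_1$, and a Fr{\'e}chet normal $\zeta$ to $N$ at $\bar z$, such that $\|\xi+\zeta\|\leq\varepsilon$.
\end{enumerate}

\begin{lemma}\label{l normal}
Let $\sigma$ be a conical bicombing on a subset $A$ of an Asplund space $X$, and let $N$ be the closure in $X\times X$ of the set of non-linear pairs. Suppose that $(p,q)$ is a non-linear pair such that $[p,q]$ lies in the interior of $A$, and set $v=\frac{q-p}{\|q-p\|}$. Then there exist a point $\bar z\in N$ in the interior of $A\times A$ and a Fr{\'e}chet normal $\zeta$ to $N$ at $\bar z$ satisfying
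$$\zeta(v,0)\geq\frac12\quad\hbox{and}\quad\zeta(0,-v)\geq\frac12.$$
\end{lemma}

\begin{proof}
Let $d=\|q-p\|$, which is positive, and let $f$ be a norm-one functional with $f(v)=1$. Choose $0<r\leq1$ such that $[p,q]+B(0,2r)\subseteq A$. Corollary \ref{c BM problem} implies that
\begin{equation}\label{eq away from diagonal}
\|z-(w,w)\|\geq r\quad\hbox{for all } z\in N,\ w\in[p,q].
\end{equation}
Consider the compact convex set
$$T=\{(p+\alpha v,\ p+\beta v): 0\leq\alpha\leq\beta\leq d\}.$$
Fix $K>2+\frac{4d}{r}$, and define a convex Lipschitz function on $X\times X$ by
$$G(x,y)=f(y-x)+K\dist\big((x,y),T\big).$$
The first summand is $2$-Lipschitz and non-negative on $T$, so $G\geq(K-2)\dist(\cdot,T)$. By $(V1)$ there exists $z_0\in N$ with $G(z_0)\leq G(p,q)=d$ at which the function $F=G+\frac14\|\cdot-z_0\|$ attains its minimum over $N$. Our choice of $K$ gives $\dist(z_0,T)<\frac r4$.\smallskip

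The space $X\times X$ is Asplund. Let $z_1$, $\bar z$, $\xi$ and $\zeta$ be given by $(V2)$ for $\varepsilon=\frac r4$. Both $z_1$ and $\bar z$ are at distance less than $\frac r2$ from $T$. In particular, $\bar z$ is an interior point of $A\times A$.\smallskip

Let $(p+\alpha v,p+\beta v)$ be a point of $T$ nearest to $z_1$. Its distance to $z_0$ is less than $r$, and hence $\alpha<\beta$ by \eqref{eq away from diagonal}. Put $\gamma=\beta-\alpha$, and let $h$ denote either $(v,0)$ or $(0,-v)$. Adding $\gamma h$ to this nearest point produces another point of $T$, so $\dist(z_1+\gamma h,T)\leq\dist(z_1,T)$. It follows that
$$\gamma\,\xi(h)\leq F(z_1+\gamma h)-F(z_1)\leq-\gamma+\frac\gamma4.$$
Therefore $\xi(h)\leq-\frac34$. Since $\|\xi+\zeta\|\leq\frac14$, we conclude that $\zeta(h)\geq\frac12$.
\end{proof}

\begin{theorem}\label{t convex}
Let $\sigma$ be a convex bicombing on a subset $A$ of an Asplund space $X$. If the segment $[p,q]$ lies in the interior of $A$, then $\sigma_{pq}(t)=(1-t)p+tq$ for all $t\in[0,1]$.
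\end{theorem}

\begin{proof}
Arguing by contradiction, we assume that $(p,q)$ is not linear. Let $N$, $v$, $\bar z$ and $\zeta$ be as in Lemma \ref{l normal}. Put $L=\|\zeta\|\geq\frac12$ and $\ell=\frac{1}{24L}\leq\frac1{12}$. For $s\in[0,1]$ define $g_s\in X^*$ by $g_s(u)=\zeta(su,-(1-s)u)$. Then
\begin{equation}\label{eq gs}
g_s(v)\geq\frac12\quad\hbox{and}\quad\|g_s-g_{s'}\|\leq L\,|s-s'|\qquad(s,s'\in[0,1]).
\end{equation}

Choose $\rho>0$ such that $B(\bar z,2\rho)\subseteq A\times A$ and $\zeta(z-\bar z)\leq\frac1{40}\|z-\bar z\|$ for all $z\in N\cap B(\bar z,2\rho)$. In other words,
\begin{equation}\label{eq linear side}
\hbox{every } z\in B(\bar z,2\rho)\hbox{ with }\zeta(z-\bar z)>\tfrac1{40}\|z-\bar z\|\hbox{ is a linear pair.}
\end{equation}
This applies to $\bar z+\alpha(v,0)$ for $0<\alpha\leq2\rho$, so $\bar z$ is itself linear by \eqref{eq deviation}. Set $\varepsilon=\frac{\rho\ell}{100}$. Since $\bar z\in N$, there exists a non-linear pair $(x,y)\in B(\bar z,\varepsilon)$. Let us write $e=e_{xy}$. Another application of \eqref{eq deviation} gives
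$$\|e(t)\|\leq2\varepsilon\quad\hbox{for all } t\in[0,1].$$

The path $e$ is non-zero and vanishes at $0$ and $1$, so it is not affine. Hence it fails to be affine on some interval $[a,b]\subseteq[0,1]$ of length $\ell$, and there exists $0<\theta<1$ such that
$$k=e\big((1-\theta)a+\theta b\big)-(1-\theta)e(a)-\theta e(b)\neq0.$$
Let $\widehat k=\pm\frac{k}{\|k\|}$, where the sign is chosen so that $g_a(\widehat k)\geq0$, and set
$$u=\rho\Big(\widehat k+\frac13\, v\Big).$$
Then $\frac23\rho\leq\|u\|\leq\frac43\rho$.\smallskip

We claim that $u$ satisfies the hypothesis of Lemma \ref{l crossing}. Let $s\in\{a,b\}$, and let $z_s$ be the pair in \eqref{eq crossing pair}. We have
$$\big\|z_s-\bar z-(su,-(1-s)u)\big\|\leq3\varepsilon,$$
and consequently $\|z_s-\bar z\|\leq\frac43\rho+3\varepsilon<2\rho$. On the other hand, \eqref{eq gs} implies that $g_s(u)\geq\rho\left(\frac16-L\ell\right)=\frac\rho8$. Therefore
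$$\zeta(z_s-\bar z)\geq\frac\rho8-3L\varepsilon=\frac\rho8-\frac{\rho}{800}>\frac{\rho}{20}>\frac1{40}\|z_s-\bar z\|,$$
and the claim follows from \eqref{eq linear side}.\smallskip

Lemma \ref{l crossing} now shows that the vector $w=\ell u+e(b)-e(a)$ satisfies
$$\frac23\rho\ell-4\varepsilon\leq\|w\|\leq\big\|w-\rho\ell\,\widehat k\big\|\leq\frac13\rho\ell+4\varepsilon.$$
This gives $\rho\ell\leq24\varepsilon$, which contradicts the choice of $\varepsilon$.
\end{proof}

The interior of a convex body is convex and dense in it. Combining Theorem \ref{t convex} with \eqref{eq deviation}, we arrive at our final result.

\begin{corollary}\label{c convex}
Every convex body in an Asplund space admits exactly one convex bicombing, namely the one given by linear segments. In particular, this holds for convex bodies in reflexive spaces, in $c_0(\Gamma)$, and in the space of compact operators on any Hilbert space.
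\end{corollary}

\end{document}
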